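\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{{\rm\textbf{(fg)}}}
\newcommand{\hfg}{{\rm\textbf{(hfg)}}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
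\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Finite generation for extensions of Hopf algebras]
{Finite generation of cohomology for extensions \\ of Hopf algebras in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R\to A\to B$ be an extension of finite dimensional Hopf algebras over a field of characteristic $p>0$, and suppose that $R$ and $B$ have finitely generated cohomology. We prove that $A$ has finitely generated cohomology as soon as $p$ exceeds an explicit bound that depends on $R$ alone. There is no further condition on $B$, on its action, or on the cocycles. Similarly, if a finite dimensional algebra $R$ has finitely generated Hochschild cohomology and $p$ exceeds a bound depending on $R$, then so does the smash product of $R$ with any finite group scheme. In both cases the Lyndon-Hochschild-Serre spectral sequence collapses at a finite page. If $R$ comes from characteristic zero, the conclusions hold at all but finitely many primes. The proofs rest on a truncated exponential of Hochschild cocycles.
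\end{abstract}

\maketitle

\section{Introduction}

Support varieties for a finite dimensional algebra $A$ over a field $k$ are available once its cohomology is known to be noetherian. Following Nguyen, Wang and Witherspoon \cite{NWW}, we consider two forms of this condition. The second applies to augmented algebras, and in particular to Hopf algebras.

\vspace{0.5em}
\begin{itemize}
\item[\fg:] For every finite dimensional $A$-bimodule $M$, the $\HH^*(A)$-module $\HH^*(A,M)$ is noetherian.
\item[\hfg:] For every finite dimensional $A$-module $M$, the $\coh^*(A,k)$-module $\coh^*(A,M)$ is noetherian.
\end{itemize}
\vspace{0.5em}

\noindent
Etingof and Ostrik \cite[Conjecture 2.18]{EO} conjectured that every finite dimensional Hopf algebra satisfies \hfg. This is a theorem of Evens \cite{Ev} for group algebras, and of Friedlander and Suslin \cite{FS} for all cocommutative Hopf algebras.

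An inductive approach to the conjecture meets the \emph{extension problem}, posed by Andruskiewitsch and Natale \cite[Question 1.1]{AN}. If $R$ is a normal Hopf subalgebra of $A$, and both $R$ and $B=A/AR^+$ satisfy \hfg, does $A$ satisfy \hfg? The difficulty is to produce enough permanent cocycles in the Lyndon-Hochschild-Serre (LHS) spectral sequence. For groups they come from Evens' norm map, which has no known analogue for general Hopf algebras.

In \cite[Theorems 4.10 and 4.11]{NWW}, finite generation is proved for crossed and smash products under the hypothesis that this spectral sequence collapses. When the quotient is not semisimple, the unconditional results that we know of in the literature ask for special structure on the kernel. Nguyen and Witherspoon \cite{NW} treat certain skew group algebras of cyclic groups. Negron \cite{Ne} treats Drinfeld doubles of finite group schemes, and \cite{AN} deduces the case of quasi-split abelian extensions. The smash products in \cite{AJ} require $R$ to admit an equivariant flat deformation of finite global dimension, in the spirit of \cite{NP}. It is noted there that, among Nichols algebras of diagonal type, that method appears to be limited to Cartan type. \\

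\noindent
\underline{{\bf Main Results:}} We allow an arbitrary kernel, at the price of excluding the primes below a bound that depends on it. The integer $n$ below bounds the degrees of a system of parameters for the cohomology of $R$ (Definition \ref{def:degree}). Such an $n$ exists whenever $R$ satisfies the relevant finiteness condition.

\begin{thmA}[Theorem \ref{thm:ext}]
Let $R$ be a Hopf algebra of dimension $d$ that satisfies \hfg\ in degrees $\le n$, over a field of characteristic $p>(d+1)^{2dn}$. Let $A$ be any finite dimensional Hopf algebra containing $R$ as a normal Hopf subalgebra. If $A/AR^+$ satisfies \hfg, then so does $A$.
\end{thmA}

\begin{thmB}[Theorem \ref{thm:smash}]
Let $R$ be an algebra of dimension $d$ that satisfies \fg\ in degrees $\le n$, over a field of characteristic $p>d^{\,n+1}$. Then $R\#H$ satisfies \fg\ for every finite dimensional cocommutative Hopf algebra $H$ acting on $R$.
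\end{thmB}

These remove the collapse hypothesis, in the stated ranges, from \cite[Theorem 4.10]{NWW} for Hopf algebra extensions and from \cite[Theorem 4.11]{NWW}. The bounds do not involve the quotient. It may be a Frobenius kernel of any height, or the group algebra of a group whose order is divisible by any power of $p$. In Theorem A it need not be commutative or cocommutative.

In Section \ref{sec:exp} we prove the basic criterion. An even Hochschild cocycle defines an odd coderivation of the bar construction. We multiply these coderivations by odd variables and exponentiate the sum. If the cocycles span an $H$-module $P$ of dimension less than $p$, the series stops before $p$ appears in a denominator. The result is an $H$-equivariant action of the symmetric algebra of $P$ on a complex that computes the cohomology of $R$. Passing from such an action to finite generation, by way of the Friedlander-Suslin theorem, is the strategy of \cite{Ne}, where the action comes from a deformation of $R$. The description of cochains as coderivations is due to Stasheff \cite{St}, and dividing by factorials below $p$ is a familiar device, as in \cite{DI}.

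In Section \ref{sec:ext} we use the adjoint representation to reduce an arbitrary extension to a cocentral one, and to construct modules $P$ whose dimension is bounded in terms of $R$. In Section \ref{sec:modp} we deduce that, for a fixed complex $R$, both theorems apply to almost all reductions of $R$. This includes every finite dimensional pointed Hopf algebra over an abelian group.

We do not settle the Etingof-Ostrik conjecture, or the extension problem at primes below our bounds. In particular, Theorem A does not cover kernels of dimension divisible by $p$. We make no claim about the collapse hypothesis for filtered algebras in \cite[Theorem 4.9]{NWW}.


\section{Preliminaries}
\label{sec:prelim}

Until Section \ref{sec:modp}, $k$ is a field of characteristic $p>0$. Both finiteness conditions are insensitive to field extension \cite[Lemma 3.1 and Remark 3.2]{NWW}, so we assume that $k$ is algebraically closed. Modules are left modules and $\ot=\ot_k$. We write $\Delta(a)=a_1\ot a_2$ for a coproduct, $S$ for an antipode, and $A^+$ for the kernel of the counit $\varepsilon$. Gradings are cohomological and the Koszul sign rule is in force.

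\subsection{Parameters}

\begin{definition}\label{def:degree}
Let $R$ be a finite dimensional algebra. Homogeneous elements of positive even degree in $\HH^*(R)$ form a {\bf set of parameters} if, for every finite dimensional bimodule $M$, the module $\HH^*(R,M)$ is finitely generated over the subalgebra that they generate. We say that $R$ satisfies \fg\ {\bf in degrees $\le n$} if it has a set of parameters of degrees at most $n$.

For a Hopf algebra $R$, we define sets of parameters in $\coh^*(R,k)$, and \hfg\ in degrees $\le n$, in the same way using the modules $\coh^*(R,M)$.
\end{definition}

The rings $\HH^*(R)$ and $\coh^*(R,k)$ are graded commutative. So \fg, respectively \hfg, holds if and only if it holds in degrees $\le n$ for some $n$: take the squares of finitely many generators of positive degree.

Every simple $R$-bimodule has the form $\Hom_k(X,Y)$, and $\HH^*(R,\Hom_k(X,Y))=\Ext^*_R(X,Y)$. Hence a finite set of Hochschild classes of positive even degree is a set of parameters if all $\Ext^*_R(X,Y)$, for finite dimensional modules $X$ and $Y$, are finitely generated over it. The same identification shows that \fg\ implies \hfg\ for a Hopf algebra.

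\subsection{Finite dimensional Hopf algebras}

We use the following facts about finite dimensional Hopf algebras.

\begin{enumerate}[(H1)]
\item Subbialgebras and quotient bialgebras are Hopf algebras. A Hopf algebra is free over each Hopf subalgebra \cite{NZ}.
\item Let $q:A\to A'$ be a surjection of Hopf algebras and let $N=\{a\in A: q(a_1)\ot a_2=1\ot a\}$. Then $\ker q=AN^+=N^+A$. If $A'=A/AR^+$ for a normal Hopf subalgebra $R$, then $N=R$ and $R\subset A$ is an $A'$-Galois extension. See \cite{Sch} and \cite[Chapters 3 and 8]{Mo}.
\item Condition \hfg\ passes to Hopf subalgebras \cite[Proposition 2.8]{NWW}. It passes to tensor products, by the K\"unneth formula applied to simple modules.
\end{enumerate}

A surjection $\pi:A\to H$ of Hopf algebras is {\bf cocentral} if $\pi(a_1)\ot a_2=\pi(a_2)\ot a_1$ for all $a\in A$. In that case $H$ is cocommutative. We need the Friedlander-Suslin theorem in the following form; see \cite{FS} together with \cite[Lemma 3.3]{NWW}, or \cite[Theorem 2 and Corollary 1]{vdK}.

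\begin{theorem}\label{thm:FS}
Let $H$ be a finite dimensional cocommutative Hopf algebra, $\sS$ a finitely generated commutative $H$-module algebra, and $V$ a finitely generated $\sS\#H$-module. Then $\coh^*(H,V)$ is a noetherian $\coh^*(H,\sS)$-module.
\end{theorem}

\subsection{Hochschild cochains and coderivations}
\label{subsec:cochains}

Let $R$ be a finite dimensional algebra. Let $\sB=\bigoplus_{m\ge0}R[1]^{\ot m}$ be its unreduced bar construction. This is a differential graded (dg) coalgebra, with differential $d_\sB$. Let $\tau:\sB\to R$ be the projection onto $R[1]$, viewed as a map of degree $1$. The graded space $\Hom(\sB,R)$ is a dg algebra under convolution, with differential $\partial f=-(-1)^{|f|}f\circ d_\sB$, and
\begin{equation}\label{eq:tau}
\partial\tau+\tau^2=0 .
\end{equation}
The Hochschild cochain algebra $C^*(R)$ is $\Hom(\sB,R)$ with the same product and with differential $\delta=\partial+[\tau,-]$. For a bounded complex of bimodules $M$, the Hochschild complex $C^*(R,M)=\Hom(\sB,M)$ is a left dg module over $C^*(R)$.

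A coderivation of $\sB$ is determined by its composite with $\tau$. For $f\in C^m(R)$ with $m\ge1$, let $\widehat f$ be the coderivation of degree $m-1$ with $\tau\circ\widehat f=f$. By \eqref{eq:tau} we have $\tau\circ d_\sB=-\tau^2$, and therefore
\[
\tau\circ[d_\sB,\widehat f\,]=-\bigl(\tau f-(-1)^mf\tau\bigr)+(-1)^mf\circ d_\sB=-\delta f .
\]
So $[d_\sB,\widehat f\,]=0$ when $f$ is a cocycle.

Now let a finite dimensional cocommutative Hopf algebra $H$ act on $R$, making it a module algebra. The category of $H$-modules is symmetric, so all the constructions above are $H$-equivariant. Put $\Gamma=(R\ot R^{op})\#H$. Its modules are the $H$-equivariant $R$-bimodules. The tensor product of the bar resolution of $R$ with an $H$-projective resolution of $k$ is a $\Gamma$-projective resolution of $R$. Thus
\begin{equation}\label{eq:hyper}
\Ext^*_\Gamma(R,M)\cong \coh^*(H,C^*(R,M)),
\end{equation}
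where the right side is hypercohomology.

Let $A=R\#H$. An $A$-bimodule $M$ is a $\Gamma$-module by $h\cdot m=h_1mS(h_2)$. This restriction functor has the exact left adjoint $V\mapsto V\#H$, which sends $R$ to $A$. Hence
\begin{equation}\label{eq:shapiro}
\HH^*(A,M)\cong\Ext^*_\Gamma(R,M),
\end{equation}
and $\Ext^*_\Gamma(R,R)$ acts on this space through a ring homomorphism to $\HH^*(A)$. The hypercohomology spectral sequence of \eqref{eq:hyper} is the LHS spectral sequence (compare \cite{Ste})
\begin{equation}\label{eq:LHS}
E_2^{s,t}=\coh^s(H,\HH^t(R,M))\Longrightarrow\HH^{s+t}(A,M).
\end{equation}


\section{An exponential argument for the finite generation conditions}
\label{sec:exp}

In this section $H$ is a finite dimensional cocommutative Hopf algebra and $R$ is a finite dimensional $H$-module algebra. Fix $H$-modules $P_1,\dots,P_r$, positive even integers $n_1,\dots,n_r$, and $H$-linear maps
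\begin{equation}\label{eq:data}
\varphi_i:P_i\longrightarrow\{f\in C^{n_i}(R):\delta f=0\},\qquad\text{where }\dim P_i<p .
\end{equation}
Let $P=\bigoplus_iP_i$, with $P_i$ placed in degree $n_i$. Choose a basis $\{x_a\}$ of $P$ that is a union of bases of the $P_i$, and put $f_a=\varphi_i(x_a)$ for $x_a\in P_i$. Let $\Lambda$ be the exterior algebra on the dual basis $\{\eta_a\}$, where $\eta_a$ has the odd degree $1-|x_a|$. It is an $H$-module algebra, and we give it the zero differential.

\begin{lemma}\label{lem:exp}
There is an $H$-invariant element $\omega\in\Lambda^+\ot C^*(R)$ of degree $1$ such that
\[
\delta\omega+\omega^2=0\qquad\text{and}\qquad \omega\equiv-\sum_a\eta_a\ot f_a \pmod{(\Lambda^+)^2\ot C^*(R)} .
\]
\end{lemma}

\begin{proof}
Regard $\Lambda\ot\sB$ as a dg coalgebra over $\Lambda$, and set
\[
D_i=\sum_{x_a\in P_i}\eta_a\ot\widehat{f_a},\qquad \Phi_i=\sum_{m=0}^{p-1}\frac{D_i^m}{m!}.
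\]
Each $D_i$ is a $\Lambda$-linear coderivation of degree $0$. It commutes with the differential because the $f_a$ are cocycles. It commutes with $H$ because $\varphi_i$ is $H$-linear.

On $(\Lambda\ot\sB)\ot_\Lambda(\Lambda\ot\sB)$ the operators $D_i\ot1$ and $1\ot D_i$ commute. Any product of $p$ of them has coefficients in the $p$th exterior power of $P_i^*$, which is zero. The binomial formula now gives
\[
\Delta\Phi_i=\sum_{m<p}\frac{(D_i\ot1+1\ot D_i)^m}{m!}\,\Delta
=\sum_{s+t<p}\frac{D_i^s\ot D_i^t}{s!\,t!}\,\Delta=(\Phi_i\ot\Phi_i)\Delta .
\]
Also $\Phi_i$ preserves the counit. Thus $\Phi=\Phi_1\cdots\Phi_r$ is an $H$-linear endomorphism of the dg $\Lambda$-coalgebra $\Lambda\ot\sB$.

Precomposition with $\Phi$ is therefore an endomorphism of the dg algebra
\[
\Hom_\Lambda(\Lambda\ot\sB,\Lambda\ot R)=\Lambda\ot\Hom(\sB,R),
\]
so $\tau\circ\Phi$ again satisfies \eqref{eq:tau}. Put $\omega=\tau\circ\Phi-\tau$. Subtracting the two equations gives $\partial\omega+[\tau,\omega]+\omega^2=0$. Modulo $(\Lambda^+)^2$ we have $\omega\equiv\sum_i\tau\circ D_i=-\sum_a\eta_a\ot f_a$, where the sign comes from moving $\tau$ past $\eta_a$.
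\end{proof}

Let $\sS=k[x_a]$ be the symmetric algebra of $P$. Let $\sK=\sS\ot\bigwedge(\theta_a)$ be its Koszul complex, where the $\theta_a$ span a second copy of $P$, with $|\theta_a|=|x_a|-1$ and $d\theta_a=x_a$. Letting $\eta_a$ act as $\partial/\partial\theta_a$ makes $\sK$ an $H$-equivariant dg $\Lambda$-module. This action commutes with that of $\sS$.

For a bounded complex $M$ of $\Gamma$-modules, $\sK\ot C^*(R,M)$ is a dg module over $\Lambda\ot C^*(R)$. Write $d$ for its differential, and define
\[
\cM(M)=\bigl(\sK\ot C^*(R,M),\ d+\omega\bigr),
\]
where $\omega$ acts by left multiplication. By Lemma \ref{lem:exp}, $(d+\omega)^2=0$. So $\cM(M)$ is a dg module over $\sS\#H$, and it is functorial in $M$.

\begin{lemma}\label{lem:model}
The map $c\mapsto1\ot c$ is a natural $H$-linear quasi-isomorphism $C^*(R,M)\to\cM(M)$. On cohomology, $x_a\in\sS$ acts as the cup product with the class of $f_a$.
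\end{lemma}

\begin{proof}
The element $1\in\sK$ is killed by $\Lambda^+$, so the map is a chain map. Write $\sK=\bigoplus_{w\ge0}\sK_w$, where the weight $w$ is the total polynomial degree in the $x_a$ and $\theta_a$. The differential $d$ preserves weight and $\omega$ lowers it. Hence weight defines an increasing exhaustive filtration of $\cM(M)$, with quotients $(\sK_w\ot C^*(R,M),d)$. The term of weight $0$ is $C^*(R,M)$, and $\sK_w$ is acyclic for $w>0$. This proves the first claim.

If $c$ is a cocycle, then $(d+\omega)(\theta_a\ot c)=x_a\ot c-1\ot f_ac$, because $(\Lambda^+)^2$ kills $\theta_a$. This proves the second claim.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that there are maps as in \eqref{eq:data} such that the classes of the $f_a$ form a set of parameters for $R$. Then $A=R\#H$ satisfies \fg, and for every finite dimensional $A$-bimodule $M$ the spectral sequence \eqref{eq:LHS} collapses at a finite page.
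\end{theorem}

\begin{proof}
By \eqref{eq:hyper} and Lemma \ref{lem:model}, we have $\Ext^*_\Gamma(R,M)\cong\coh^*(H,\cM(M))$ for every bounded complex $M$ of $\Gamma$-modules. The ring $E=\coh^*(H,\sS)$ acts on the right side by cup product.

Let $M$ be a finite dimensional $\Gamma$-module. Since $\sS$ has zero differential, the first quadrant spectral sequence
\[
\coh^s(H,\coh^t(\cM(M)))\Longrightarrow\coh^{s+t}(H,\cM(M))
\]
is a spectral sequence of $E$-modules. From its second page on, it is isomorphic to the spectral sequence of $C^*(R,M)$. By Lemma \ref{lem:model} and the hypothesis, $\coh^*(\cM(M))=\HH^*(R,M)$ is finitely generated over $\sS$. So the second page is a noetherian $E$-module, by Theorem \ref{thm:FS}. The ascending chain of boundaries in it stabilizes, which is the collapse. The limit page is noetherian, and the filtration of the abutment is finite in each degree. Hence $\Ext^*_\Gamma(R,M)$ is a noetherian $E$-module.

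We now compare this action with the Yoneda product. The functor $M\mapsto\coh^*(H,\cM(M))$, from bounded complexes to graded $E$-modules, inverts quasi-isomorphisms. So it is defined on the bounded derived category of $\Gamma$, and it commutes with shifts up to the usual signs. Let $u\in E$ be homogeneous. View $\alpha\in\Ext^m_\Gamma(R,M)$ as a morphism $R\to M[m]$. Then $\alpha=\alpha_*(\id_R)$, so naturality gives
\[
u\cdot\alpha=\pm\,\alpha\circ(u\cdot\id_R).
\]
Thus every graded $\Ext^*_\Gamma(R,R)$-submodule of $\Ext^*_\Gamma(R,M)$ is an $E$-submodule. It follows that $\Ext^*_\Gamma(R,M)$ is noetherian over $\Ext^*_\Gamma(R,R)$. By \eqref{eq:shapiro}, $A$ satisfies \fg.
\end{proof}

\noindent
\underline{{\bf Applications.}} The size of the space of all cocycles of a given degree does not depend on $H$. This gives Theorem B.

\begin{theorem}\label{thm:smash}
Let $R$ be an algebra of dimension $d$ that satisfies \fg\ in degrees $\le n$. Let $H$ be a finite dimensional cocommutative Hopf algebra acting on $R$. Then $R\#H$ satisfies \fg, and \eqref{eq:LHS} collapses at a finite page, in each of the following cases:
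\begin{enumerate}[\rm(i)]
\item $p>d^{\,n+1}$;
\item $H$ is the group algebra of a cyclic group $\langle g\rangle$ of order $p$, the operator $(g-1)^b$ is zero on $R$, and $p>(n+1)(b-1)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), apply Theorem \ref{thm:criterion} to the modules of all cocycles of degrees $2,4,\ldots$, up to $n$. Each has dimension at most $d^{\,n+1}$.

In case (ii), the operator $(g-1)^{(m+1)(b-1)+1}$ is zero on $C^m(R)=R\ot(R^*)^{\ot m}$. So the same modules of cocycles are direct sums of Jordan blocks of size less than $p$. Take these blocks as the $P_i$.
\end{proof}


\section{Extensions of Hopf algebras}
\label{sec:ext}

All Hopf algebras in this section are finite dimensional. We first adapt Theorem \ref{thm:criterion} to cocentral extensions, which need not be smash products.

Let $R$ be a normal Hopf subalgebra of $A$, and let $P$ be an $A$-module on which $R$ acts trivially. A class $\xi\in\Ext^m_A(P,k)$ restricts to an element of $\Ext^m_R(P,k)=\Hom_k(P,\coh^m(R,k))$. We denote this linear map by $\xi_R$.

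\begin{prop}\label{prop:cocentral}
Let $R$ be a normal Hopf subalgebra of $A$ such that $\pi:A\to H=A/AR^+$ is cocentral. Let $P_1,\dots,P_r$ be $H$-modules of dimension less than $p$, and let $\xi_i\in\Ext^{n_i}_A(P_i,k)$ with $n_i$ positive and even. If the images of the maps $(\xi_i)_R$ form a set of parameters in $\coh^*(R,k)$, then $A$ satisfies \hfg.
\end{prop}

\begin{proof}
The commutative algebra $H^*$ is a module algebra over $A$ and over $H$, by the commuting actions
\[
(a\cdot f)(h')=f(h'\pi(a)),\qquad (h\cdot f)(h')=f(S(h)h').
\]
So $R'=H^*\#A$ is an $H$-module algebra, with $H$ acting on the first factor. It is free as an $H$-module. We use two standard equivalences.
\begin{enumerate}[(a)]
\item The algebra $R'\#H$ is Morita equivalent to $A$. This is duality for smash products \cite[\S9.4]{Mo}; the equivalence takes $H$-invariants.
\item The functor $X\mapsto X^0=\{y\in X: fy=f(1)y\text{ for all }f\in H^*\}$ is an equivalence from $R'$-modules to $R$-modules. Indeed, $R'$-modules are the relative Hopf modules of the free $H$-Galois extension $R\subset A$, and $X^0$ is the space of coinvariants \cite[Chapter 8]{Mo}.
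\end{enumerate}
Condition \fg\ is Morita invariant. By (a), it is enough to check the hypothesis of Theorem \ref{thm:criterion} for $R'$.

Let $\Gamma'=(R'\ot R'^{op})\#H$. For an $A$-module $M$, make $F(M)=R'\ot M$ a $\Gamma'$-module as follows. The left action of $R'$ is
\[
(fa)(y\ot m)=fa_1y\ot a_2m ,
\]
while the right action of $R'$ and the action of $H$ are on the first factor. The functor $F$ is exact, and $F(k)=R'$.

Let $P$ be a finite dimensional $H$-module. For $v\in P$, write $v_{(0)}\ot v_{(1)}\in P\ot H^*$ for the function $h\mapsto hv$. Define
\[
\Theta:F(P)\longrightarrow P\ot R',\qquad \Theta(y\ot v)=v_{(0)}\ot v_{(1)}y .
\]
On the target, $H$ acts diagonally and $R'$ acts on both sides of the second factor. The map $\Theta$ is bijective and right $R'$-linear. It is left $H^*$-linear because $H^*$ is commutative. It is $H$-linear because $v_{(0)}\ot v_{(1)}$ is $H$-invariant. Finally, for $a\in A$,
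\[
a\,\Theta(y\ot v)=v_{(0)}\ot(a_1\cdot v_{(1)})a_2y=\Theta(a_2y\ot\pi(a_1)v)=\Theta(a_1y\ot\pi(a_2)v),
\]
where the last step is cocentrality. So $\Theta$ is an isomorphism of $\Gamma'$-modules.

Using $\Theta$ and \eqref{eq:hyper}, we may regard $F(\xi_i)$ as an element of
\[
\Ext^{n_i}_{\Gamma'}(P_i\ot R',R')=\coh^{n_i}(H,P_i^*\ot C^*(R')).
\]
Each $C^m(R')=R'\ot(R'^*)^{\ot m}$ is an injective $H$-module, because $R'$ is free over $H$. So this class is represented by an $H$-linear map $\varphi_i$ from $P_i$ to the cocycles in $C^{n_i}(R')$.

It remains to see that these cocycles give parameters. Let $X$ be a finite dimensional $R'$-module. Then $F(M)\ot_{R'}X=X\ot M$, and $(X\ot M)^0=X^0\ot M$ with the diagonal action of $R$. The map induced by $\Theta$ on $X^0\ot P$ is the flip. Therefore, under (b), the element of $\Ext^*_{R'}(X,X)$ defined by $\varphi_i(x)$ corresponds to
\[
\id_{X^0}\ot\,(\xi_i)_R(x)\in\Ext^*_R(X^0,X^0).
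\]
For finite dimensional $Y$, rigidity identifies the $\coh^*(R,k)$-module $\Ext^*_R(X^0,Y^0)$ with $\coh^*(R,V)$, where $V$ is the tensor product of a dual of $X^0$ with $Y^0$. By hypothesis this is finitely generated over the classes $(\xi_i)_R(x)$. So the classes of the $\varphi_i(x)$ form a set of parameters for $R'$.
\end{proof}

The next lemma produces such classes from one small module that is faithful in the tensor sense.

\begin{lemma}\label{lem:small}
Let $R$ be a normal Hopf subalgebra of $A$ with $\dim R\le d$. Suppose that $L$ is an $A$-module with $\dim L\le d$ such that $R$ acts faithfully on $\bigoplus_{j\ge0}L^{\ot j}$. Then for each $m\ge1$ there are an $A/AR^+$-module $P$ with $\dim P\le(d+1)^{2dm}$ and a class $\xi\in\Ext^m_A(P,k)$ such that $\xi_R:P\to\coh^m(R,k)$ is surjective.
\end{lemma}

\begin{proof}
Let $U\subset R^*$ be the span of the matrix coefficients of $k\oplus L$. The chain $U\subset U^2\subset\cdots$ has union $R^*$, and it is strictly increasing until it becomes constant. So $U^d=R^*$. This says that $T=(k\oplus L)^{\ot d}$ is a faithful $R$-module. Put $t=\dim T\le(d+1)^d$.

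Let $\lambda$ be a nonzero left integral of $R$. Since $A$ is free over $R$, we have $\lambda A=\{a\in A:R^+a=0\}$. Also $R^+A\lambda=AR^+\lambda=0$. Hence $A\lambda\subset\lambda A$.

Now let $Z$ be a finite dimensional $A$-module. By the last inclusion, $W=\lambda\cdot\Hom_k(Z,T)$ is an $A$-submodule of $\Hom_k(Z,T)$, and $R$ acts trivially on it. By Higman's criterion, $W$ consists of the $R$-linear maps $Z\to T$ that factor through a projective $R$-module. The evaluation $W\ot Z\to T$ is $A$-linear, so it is adjoint to an $A$-linear map
\[
j_Z:Z\longrightarrow W^\vee\ot T,
\]
where $W^\vee$ is the appropriate dual of $W$. As a map of $R$-modules, $j_Z$ is the map $Z\to T^{\dim W}$ whose components are a basis of $W$. So it factors through a projective $R$-module. It is also injective. Indeed, $Z$ embeds in a free $R$-module since $R$ is self-injective, and a free module embeds in a sum of copies of the faithful module $T$. The components of the resulting embedding lie in $W$.

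Define $Z_0=k$ and $Z_{i+1}=\operatorname{coker}j_{Z_i}$. Then $\dim Z_i\le t^{2i}$. Projective $R$-modules are injective, so $j_{Z_i}$ induces zero on $\coh^{>0}(R,-)$. Hence all the connecting maps
\[
\coh^0(R,Z_m)\longrightarrow\coh^1(R,Z_{m-1})\longrightarrow\cdots\longrightarrow\coh^m(R,k)
\]
are surjective. Let $P=\coh^0(R,Z_m)$, which is an $A$-submodule of $Z_m$ because $R$ is normal. Splicing the $m$ short exact sequences gives a class in $\Ext^m_A(Z_m,k)$. Let $\xi$ be its restriction to $P$. Up to sign, $\xi_R$ is the composite above.
\end{proof}

We now reduce a general extension to a cocentral one. Let $R$ be a normal Hopf subalgebra of $A$, and let $\pi:A\to B=A/AR^+$ be the projection. Let $L$ be $R$ with the adjoint action $\ad(a)(x)=a_1xS(a_2)$ of $A$. The annihilator of $\bigoplus_{j\ge0}L^{\ot j}$ is a Hopf ideal of $A$, by \cite{Ri} and (H1). Let $\bar A$ be the quotient, and write $\bar a$ for the image of $a$. The image $\bar R$ of $R$ is a normal Hopf subalgebra of $\bar A$. Put $H=\bar A/\bar A\bar R^+$. Part (iii) below is a variant of the description of the Hopf center; see \cite{An}.

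\begin{lemma}\label{lem:reduce}
In this situation the following hold.
\begin{enumerate}[\rm(i)]
\item The surjection $\bar A\to H$ is cocentral.
\item The map $\iota:A\to\bar A\ot B$, given by $\iota(a)=\bar a_1\ot\pi(a_2)$, is a Hopf algebra map.
\item If $p\nmid\dim R$, then $\ker\iota=(1-e)A$ for an idempotent $e\in R$ that is central in $A$ and has $\varepsilon(e)=1$. Moreover $\bar R\cong eR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in R$ we have $\pi(x_1)\ot x_2=1\ot x$. Applying this to $\ad(a)(x)\in R$, and then to $x$, gives
\[
1\ot\ad(a)(x)=\pi(a_1S(a_3))\ot\ad(a_2)(x).
\]
It follows that
\[
\pi(a_2)\ot\ad(a_1)(x)=\pi(a_1S(a_3)a_4)\ot\ad(a_2)(x)=\pi(a_1)\ot\ad(a_2)(x).
\]
In other words, the flip $B\ot L\to L\ot B$ is $A$-linear. By iteration the same is true with $L^{\ot j}$ in place of $L$. Therefore
\begin{equation}\label{eq:flip}
\pi(a_1)\ot\bar a_2=\pi(a_2)\ot\bar a_1\qquad\text{in }B\ot\bar A .
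\end{equation}
Since $H$ is a quotient of $B$, this proves (i). The map $\iota$ is an algebra map, and \eqref{eq:flip} says that it respects coproducts. This proves (ii).

For (iii), let $N=\{a\in A:\iota(a_1)\ot a_2=1\ot a\}$. By (H2), $\ker\iota=AN^+=N^+A$. Let $a\in N$. Then $\pi(a_1)\ot a_2=1\ot a$, so $a\in R$ by (H2). Also $\bar a_1\ot a_2=1\ot a$, so for $x\in R$ we have $ax=\ad(a_1)(x)\,a_2=xa$. Thus $N$ lies in the center $Z(R)$.

From the definition, $\Delta(N)\subset N\ot R$. So for $a\in N$, the element $\Delta(a)$ commutes with $R\ot1$ and with $\Delta(R)$. These two subalgebras generate $R\ot R$, and hence $\Delta(N)\subset N\ot Z(R)$. Consequently $(\Delta\ot\id)\Delta(N)\subset N\ot Z(R)\ot R$. The middle tensor factors span the subcoalgebra generated by $N$, so this subcoalgebra is central in $R$. It generates a commutative Hopf subalgebra of $R$ that contains $N$.

The dimension of this Hopf subalgebra divides $\dim R$, so it is prime to $p$. A finite group scheme of order prime to $p$ is reduced. Hence $N$ is a product of copies of $k$, and $N^+=(1-e)N$ for an idempotent $e\in N$ with $\varepsilon(e)=1$. Now $\ker\iota=A(1-e)=(1-e)A$, which forces $e$ to be central in $A$. Finally $\iota(x)=\bar x\ot1$ for $x\in R$, so the kernel of $R\to\bar R$ is $R\cap(1-e)A=(1-e)R$.
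\end{proof}

\begin{theorem}\label{thm:ext}
Let $R$ be a Hopf algebra of dimension $d$ that satisfies \hfg\ in degrees $\le n$, where $n\ge1$. Assume that $p>(d+1)^{2dn}$. If $R$ is a normal Hopf subalgebra of a finite dimensional Hopf algebra $A$, and $B=A/AR^+$ satisfies \hfg, then $A$ satisfies \hfg.
\end{theorem}

\begin{proof}
Since $p>d$, all of Lemma \ref{lem:reduce} applies. The algebra $\bar R\cong eR$ is a direct factor of $R$, and $e$ acts as the identity on the trivial module. So $\coh^*(\bar R,M)=\coh^*(R,M)$ for every $\bar R$-module $M$. Hence $\bar R$ satisfies \hfg\ in degrees $\le n$.

By construction $L$ is an $\bar A$-module of dimension $d$, and $\bar R$ acts faithfully on $\bigoplus_jL^{\ot j}$. For each positive even $m\le n$, Lemma \ref{lem:small} gives an $H$-module $P_m$ with
\[
\dim P_m\le(d+1)^{2dm}<p,
\]
and a class in $\Ext^m_{\bar A}(P_m,k)$ that maps $P_m$ onto $\coh^m(\bar R,k)$. The surjection $\bar A\to H$ is cocentral, so Proposition \ref{prop:cocentral} shows that $\bar A$ satisfies \hfg.

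By (H3), the Hopf algebra $\bar A\ot B$ and its Hopf subalgebra $\iota(A)$ satisfy \hfg. Finally, $\iota(A)\cong eA$ is a direct factor of $A$ with $\varepsilon(e)=1$. So $\coh^*(A,M)=\coh^*(\iota(A),eM)$ for every $A$-module $M$, compatibly with products. Thus $A$ satisfies \hfg.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{thm:ext}, the LHS spectral sequence
\[
\coh^s(B,\coh^t(R,M))\Longrightarrow\coh^{s+t}(A,M)
\]
collapses at a finite page for every finite dimensional $A$-module $M$. To see this, note that $\coh^*(R,M)=\coh^*(A,\Hom_R(A,M))$ is finitely generated over the image $Q$ of $\coh^{\rm ev}(A,k)$ in $\coh^*(R,k)$. The algebra $Q$ is finitely generated and commutative, and $B$ acts trivially on it. By \cite[Lemma 3.3]{NWW}, the second page is noetherian over $\coh^*(B,k)\ot Q$. This ring acts by permanent cocycles, so the chain of boundaries stabilizes.
\end{remark}


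\section{Reduction modulo $p$}
\label{sec:modp}

Reduction modulo $p$ is used in \cite[Section 5]{NWW} to lift finite generation to characteristic zero. Here we go in the opposite direction. Any finite dimensional complex algebra or Hopf algebra $R$ has a form $R_\cO$ that is free over some finitely generated subring $\cO\subset\mathbb C$. For a ring homomorphism from $\cO$ to a field $k$, write $R_k=R_\cO\ot_\cO k$. The following lemma is a standard spreading out argument.

\begin{lemma}\label{lem:spread}
Let $R$ be a complex Hopf algebra (resp.\ algebra) that satisfies \hfg\ (resp.\ \fg) in degrees $\le n$. There is a nonzero $s\in\cO$ such that $R_k$ satisfies the same condition in degrees $\le n$, for every homomorphism from $\cO[1/s]$ to a field $k$.
\end{lemma}

\begin{proof}
We treat the Hopf case. For algebras, replace the trivial module by the bimodule $R$, and tensor products over the base by tensor products over $R$.

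First work over any field $k$. Let $\zeta_1,\dots,\zeta_r$ be cohomology classes of positive even degrees. Let $X_i$ be the tensor product of the cones of $\zeta_1,\dots,\zeta_i$, with $X_0=k$. For a finite dimensional module $M$, put $V_i=\Ext^*(X_i,M)$. These graded $k[\zeta_1,\dots,\zeta_r]$-modules are bounded below. Up to shifts of degree there are exact sequences
\[
0\longrightarrow V_{i-1}/\zeta_iV_{i-1}\longrightarrow V_i\longrightarrow\{v\in V_{i-1}:\zeta_iv=0\}\longrightarrow0 .
\]
By the graded Nakayama lemma, $V_0$ is finitely generated if and only if $V_r$ is. Every $\zeta_i$ acts nilpotently on $V_r$, so this holds if and only if $V_r$ is finite dimensional. Hence the $\zeta_i$ form a set of parameters if and only if $X_r$ is a perfect complex.

Now choose classes $\zeta_i\in\coh^*(R_\cO,\cO)$ that span $\coh^m(R,\mathbb C)$ for all positive even $m\le n$. Form $X_r$ over $\cO$. It becomes perfect over $\mathbb C$, and hence over the fraction field of $\cO$. So a sufficiently high syzygy of $X_r$ becomes projective over the fraction field. This syzygy is finitely presented, so it becomes projective after inverting a single nonzero $s\in\cO$. Thus $X_r[1/s]$ is perfect, and so is its derived base change to any field $k$. That base change is the complex $X_r$ formed from the reductions of the $\zeta_i$. These reductions are therefore a set of parameters for $R_k$.
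\end{proof}

\begin{theorem}\label{thm:almostall}
Let $R$ be a finite dimensional complex algebra, with a form over $\cO$ as above.
\begin{enumerate}[\rm(i)]
\item Suppose that $R$ is a Hopf algebra satisfying \hfg, and that $R_\cO$ is a Hopf form. There is a nonzero $s\in\cO$ with the following property. For every homomorphism from $\cO[1/s]$ to a field $k$ of positive characteristic, and every extension $R_k\to A\to B$ of finite dimensional Hopf algebras in which $B$ satisfies \hfg, the Hopf algebra $A$ satisfies \hfg.
\item Suppose that $R$ satisfies \fg. There is a nonzero $s\in\cO$ such that, for every such field $k$ and every finite dimensional cocommutative Hopf algebra $H$ acting on $R_k$, the algebra $R_k\#H$ satisfies \fg.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n$ and $s$ as in Lemma \ref{lem:spread}, and let $d=\dim R$. Multiply $s$ by all the primes that do not exceed the bounds of Theorems \ref{thm:ext} and \ref{thm:smash}(i). Those theorems then apply to each $R_k$.
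\end{proof}

If $R$ is defined over a number field, this excludes only finitely many characteristics. Neither $B$ nor $H$ is assumed to lift to characteristic zero. \\

\noindent
\underline{{\bf Applications.}} Every finite generation theorem over $\mathbb C$ now supplies kernels in positive characteristic.

\begin{example}
Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite[Theorem 1.2.1]{AAPW} proved \hfg\ for every finite dimensional complex pointed Hopf algebra $R$ whose group of grouplike elements is abelian. Theorem \ref{thm:almostall}(i) applies to each of them, whether or not its Nichols algebra is of Cartan type. For instance, by \cite{FS}, for almost all reductions $R_k$ every extension with kernel $R_k$ and cocommutative quotient satisfies \hfg.
\end{example}

\begin{example}
Fix a simple Lie algebra $\mathfrak g$ and a root of unity $q$ as in \cite{Dr}. In characteristic $p$, the Frobenius-Lusztig kernel of height $r$ has the small quantum group $u_q(\mathfrak g)$ as a normal Hopf subalgebra. The quotient is the distribution algebra of the $r$th Frobenius kernel. Drupieski \cite{Dr} proved finite generation for some of these algebras. The preceding example gives it for all $r$, outside a finite set of primes that does not depend on $r$.
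\end{example}


\end{document}
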